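\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable hopfions with arbitrary twist and vorticity in trapped quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hopfion in a Bose-Einstein condensate is a vortex ring whose phase winds $S$ times around the core and $M$ times along it, which gives the Hopf number $Q_H=MS$. In quantum droplets, stable hopfions have so far been found numerically, for $S=1$ and $M\le7$. We prove that the Gross-Pitaevskii equation with mean-field attraction, Lee-Huang-Yang (LHY) repulsion and a toroidal harmonic trap has spectrally stable hopfions for every $S\ge1$ and every $M$. The proof applies to weak nonlinearity and a thin torus, where it also gives the sharp stability boundaries. Let $\sigma$ be the ratio of the LHY and mean-field contributions to the chemical potential. Apart from finitely many values of $\sigma$ and a small fraction of resonant radii, the hopfion is stable for $2/3<\sigma<\sigma_S$ and unstable otherwise. The edge $\sigma_S$ is explicit, exceeds $5/6$, and tends to $5/6$ as $S\to\infty$. For $S\ge2$ both nonlinear terms are needed: with either one alone the hopfions exist but are unstable.
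\end{abstract}

\maketitle

\section{Introduction}

Linked vortices entered physics with Kelvin's model of the atom \cite{Kelvin}, and returned as solitons in the work of Faddeev and Niemi \cite{FN}. The simplest such objects are toroidal. Their phase winds $M$ times around the symmetry axis and $S$ times around a circular core, so that two lines of constant phase on a torus enclosing the core are linked
\begin{equation}
Q_H=MS
\end{equation}
times. Following Refs.~\cite{Kartashov,Zhao}, we call these states hopfions, with vorticity $M$, twist $S$ and Hopf number $Q_H$. A complex scalar field can unwind continuously, so this linking does not guarantee stability.

Hopfions of high order are now studied in optics \cite{Zeng} and in magnets \cite{Kuchkin}. In scalar Bose-Einstein condensates the list of stable ones is short. A vortex ring threaded by a vortex line can be stable in a harmonic trap, with or without rotation \cite{Bidasyuk,Bisset}. A repulsive nonlinearity growing away from the center supports stable hopfions with $S=1$ and $M\le1$ \cite{Kartashov}. That work found no solutions with $S>1$, and it pointed out that toroidal traps can hold twisted rings as nearly linear modes.

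Quantum droplets add a second nonlinearity, the Lee-Huang-Yang (LHY) repulsion \cite{Petrov}. Zhao \textit{et al.}~\cite{Zhao} placed a droplet in a toroidal harmonic trap and computed hopfions with $S=1$ and $M\le7$ that are stable in simulations. Their stability regions shrink as $M$ grows. Dong \textit{et al.}~\cite{Dong} then treated the LHY superfluid, which has no mean-field term, in a spherical trap. Computing the Bogoliubov-de Gennes (BdG) spectrum, they found stable hopfions with $S=1$ and $M\le4$, and again no solutions with $S>1$. All these stability results are numerical. We know of no stable hopfion with $S\ge2$ in these models.

Here we prove that the model of Ref.~\cite{Zhao} has spectrally stable hopfions for all $S\ge1$ and all $M$. The main obstacle is that a weakly nonlinear vortex of charge $S\ge2$ splits in a harmonic trap when the interaction is cubic \cite{Pu,JKL,GGT}. Competing nonlinearities are known to favor multiply charged vortices in two dimensions \cite{PW,Li,EK}. We show that in one interval of densities they suppress all splitting modes, for every $S$, and that this survives bending the vortex into a ring. We use the reduction to pairs of oscillator modes from Refs.~\cite{JKL,GGT}, and the Krein signature, which was applied to trapped vortices in Ref.~\cite{KP}.

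Section II sets up the model. Section III states and proves the result, and Sec.~IV describes its scope.

\section{The model}

In cylindrical coordinates $(r,\theta,z)$, the scaled Gross-Pitaevskii equation of a symmetric binary mixture is \cite{Petrov,Zhao}
\begin{equation}
i\psi_t=-\tfrac12\nabla^2\psi+g|\psi|^2\psi+\gamma|\psi|^3\psi+\tfrac12\omega[(r-r_0)^2+z^2]\psi,\qquad\gamma\ge0 .
\label{GPE}
\end{equation}
We measure length in units of $\omega^{-1/4}$, time in units of $\omega^{-1/2}$, and $|\psi|^2$ in units of $\Lambda\omega^{1/2}$, where $\Lambda$ will be the number of atoms per unit length of the ring. The ring radius becomes $R=\omega^{1/4}r_0$. In the cross section we write
\[
\xi=r-R,\qquad w=\xi+iz=|w|e^{i\varphi},\qquad s=|w|^2 .
\]
The planar oscillator $H=-\frac12(\partial_\xi^2+\partial_z^2)+\frac12s-1$ has eigenvalues $a+b$, with integers $a,b\ge0$, and eigenfunctions
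\begin{equation}
e_{ab}=\sqrt{\frac{q!}{\pi(q+l)!}}\;s^{l/2}L_q^l(s)\,e^{-s/2}e^{i(a-b)\varphi},\qquad q=\min(a,b),\quad l=|a-b| .
\end{equation}
Fix $S\ge1$, and put $\rho=|e_{S0}|^2$ and $I_p=\int\rho^{p+1}d^2w$. After the zero-point energy is removed, Eq.~(\ref{GPE}) reads
\begin{equation}
i\psi_t=\left(-\tfrac12\nabla^2+\tfrac12s-1\right)\psi+\eps f(|\psi|^2)\psi,\qquad
f(\varrho)=\alpha\frac{\varrho}{I_1}+\beta\frac{\varrho^{3/2}}{I_{3/2}},
\end{equation}
where $\eps\alpha=g\Lambda I_1$ and $\eps\beta=\gamma\omega^{1/4}\Lambda^{3/2}I_{3/2}$. We fix $(\alpha,\beta)\ne(0,0)$, with $\beta\ge0$, and take $\eps>0$ small. For droplets, $g<0$, we may set $(\alpha,\beta)=(-1,\sigma)$. Then
\begin{equation}
\sigma=\frac{I_{3/2}}{I_1}\,\frac{\gamma\omega^{1/4}\Lambda^{1/2}}{|g|},\qquad
\eps=\sigma^2\frac{I_1^3}{I_{3/2}^2}\,\frac{|g|^3}{\gamma^2\sqrt\omega}\le\sigma^2\frac{|g|^3}{\gamma^2\sqrt\omega},
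\label{phys}
\end{equation}
by Jensen's inequality. Thus the atom number sets $\sigma$, and a tight trap or a weak attraction makes $\eps$ small.

Stationary states $\psi=\phi(r,z)e^{iM\theta-i\mu t}$ obey
\begin{equation}
H_M\phi+\eps f(|\phi|^2)\phi=\mu\phi,\qquad H_m=H-\frac1{2r}\partial_r+\frac{m^2}{2r^2}.
\label{stat}
\end{equation}
Here $H_m$ is the three-dimensional operator restricted to angular momentum $m$. It is self-adjoint for the measure $(r/R)\,dr\,dz$, which defines our norm on the half-plane $r>0$. Adding $ue^{ik\theta-i\lambda t}+\bar ve^{-ik\theta+i\bar\lambda t}$ to $\phi$ gives the BdG equations for $W=(u,v)$:
\begin{gather}
\cL_kW=\lambda JW,\qquad \cL_k=\operatorname{diag}(H_{M+k},H_{M-k})-\mu+\eps\cN(\phi),\qquad J=\operatorname{diag}(1,-1),
\label{BdG}\\
\cN(\phi)=\begin{pmatrix}f+|\phi|^2f'&\phi^2f'\\ \bar\phi^2f'&f+|\phi|^2f'\end{pmatrix}.\nonumber
\end{gather}
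The functions $f$ and $f'$ are evaluated at $|\phi|^2$, and $\cN$ is a $C^2$ function of $\phi$. The spectrum is discrete. As in Refs.~\cite{Bisset,Dong}, a state is called \emph{stable} if all eigenvalues $\lambda$ are real, for every integer $k$.

\section{Stationary solutions}

The stability boundary is expressed through finite products. For $0\le j\le S$, let
\begin{equation}
Y_{S+j}(y)=\prod_{m=1}^{j}\frac{S+my}{S+m},\qquad
Y_{S-j}(y)=\prod_{m=0}^{j-1}\frac{S-m}{S-my},\qquad
\eta_j=\frac{S!}{\sqrt{(S+j)!\,(S-j)!}},
\label{Y}
\end{equation}
and $Z_j=(Y_{S+j}+Y_{S-j})/2$. Define
\begin{equation}
c_j=1+\eta_j-2Z_j(\tfrac12),\qquad d_j=1+\tfrac32\eta_j-\tfrac52Z_j(\tfrac25),\qquad
\sigma_S=\min_{2\le j\le S,\ d_j>0}\frac{c_j}{d_j},
\end{equation}
with $\sigma_1=\infty$. For example, $\sigma_2=\big(\frac1{\sqrt6}-\frac7{24}\big)/\big(\frac3{2\sqrt6}-\frac{77}{160}\big)\approx0.889$. The \emph{window} is the set of $(\alpha,\beta)$ given by
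\begin{equation}
\alpha+\tfrac32\beta>0\quad(S=1),\qquad\qquad \alpha<0,\quad\tfrac23<\beta/|\alpha|<\sigma_S\quad(S\ge2).
\label{window}
\end{equation}

\begin{theorem}
Let $S\ge1$, and let $(\alpha,\beta)$ avoid a certain finite set of rays from the origin. This set depends only on $S$. It contains the edges of the window and no coordinate half-axis, and for $S=1$ it is the single ray $\alpha+\frac32\beta=0$. Then there are $\eps_0,C>0$ such that the following holds for $0<\eps<\eps_0$, every integer $M$, and all $R\ge R_*(S,\alpha,\beta,\eps,M)$.

(i) Equation (\ref{stat}) has a finite-energy solution with twist $S$ and vorticity $M$. Its atom number is $2\pi r_0\Lambda[1+o(1)]$ as $R\to\infty$.

(ii) Let $(\alpha,\beta)$ lie in the window. There is a set $K$ of at most $\binom{2S+4}{4}$ positive numbers, independent of $R$ and $M$, such that this hopfion is stable whenever
\begin{equation}
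\operatorname{dist}(\kappa R,\mathbb Z)\ge C\eps\qquad\text{for all }\kappa\in K .
\label{good}
\end{equation}
The radii violating (\ref{good}) have upper density $O(\eps)$, and for them $|\operatorname{Im}\lambda|\le C\eps/R$.

(iii) Outside the window, the hopfion has an eigenvalue with $\operatorname{Im}\lambda\ge\eps/C$.

Finally, $5/6<\sigma_S<\infty$ for all $S\ge2$, and $\sigma_S\to5/6$ as $S\to\infty$.
\end{theorem}

Hence $2/3<\sigma\le5/6$ is exactly the range shared by the windows of all twists. Take any finite list of pairs $(S,M)$, and a value of $\sigma$ in this range which is exceptional for none of them. If $|g|^3/(\gamma^2\sqrt\omega)$ is small, Eq.~(\ref{phys}) shows that the excluded radii have total density less than one. A single trap with fixed couplings then supports stable hopfions of all the listed types.

Subsections A--C treat the straight trap, $R=\infty$. Subsections D--F bend it into a torus and prove (i)--(iii).

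\subsection{Vortices in the straight trap}

The eigenvalue $S$ of $H$ is simple in the class of real radial profiles multiplied by $e^{iS\varphi}$. The implicit function theorem gives a solution of $HU+\eps f(|U|^2)U=\mu U$ in this class, with
\[
\|U\|=1,\qquad U=e_{S0}+O(\eps),\qquad\mu=S+\eps(\alpha+\beta)+O(\eps^2).
\]
It is a $C^2$ function of $(\eps\alpha,\eps\beta)$ with values in the domain of $H$, which embeds in $L^\infty$. Its profile is positive for $w\neq0$, since $U$ is the lowest eigenfunction of $H+\eps f(|U|^2)$ in its class. By the usual elliptic estimates, $U$ and $\nabla U$ are bounded and decay exponentially, uniformly in $\eps$. We keep this value of $\mu$ throughout.

Perturbations with wavenumber $\kappa$ along the vortex obey
\begin{equation}
(\cL+\tau)W=\lambda JW,\qquad\cL=H-\mu+\eps\cN(U),\qquad\tau=\kappa^2/2 .
\label{planar}
\end{equation}
The problem splits into sectors $j\in\mathbb Z$, where $u\propto e^{i(j+S)\varphi}$ and $v\propto e^{i(j-S)\varphi}$. The map $(u,v)\mapsto(\bar v,\bar u)$ sends $(j,\lambda)$ to $(-j,-\bar\lambda)$. At $\eps=0$, the eigenvalues in sector $j$ are
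\[
|S+j|+2q-S+\tau\qquad\text{and}\qquad-(|S-j|+2q-S+\tau),\qquad q=0,1,\dots
\]
Their mutual distances are at least $2$, with one exception. For $|j|\le S$, the \emph{pair} $j\pm\tau$, with eigenvectors $(e_{S+j,0},0)$ and $(0,\bar e_{S-j,0})$, merges at $\tau=0$.

The first-order diagonal matrix elements of $\cL$ are $\eps A_{ab}$, where
\begin{equation}
A_{ab}=\alpha\left[2Y_{ab}(\tfrac12)-1\right]+\beta\left[\tfrac52Y_{ab}(\tfrac25)-1\right],\qquad
Y_{ab}\Big(\frac1{p+1}\Big)=\frac1{I_p}\int\rho^p|e_{ab}|^2d^2w .
\label{A}
\end{equation}
Gamma integrals show that $Y_{S\pm j,0}$ are the products $Y_{S\pm j}$ of Eq.~(\ref{Y}). The off-diagonal element within a pair is $\eps B_j$, with $B_j=\eta_j(\alpha+\frac32\beta)$. Put
\[
T_j=\tfrac12(A_{S+j,0}+A_{S-j,0}),\qquad\Delta_j=\tfrac12(A_{S+j,0}-A_{S-j,0}).
\]
For $\tau=\eps\tau'$, the eigenvalues of the pair are therefore
\begin{equation}
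\lambda=j+\eps\Big[\Delta_j\pm\sqrt{(T_j+\tau')^2-B_j^2}\,\Big]+o(\eps).
\label{pair}
\end{equation}
We note the special values
\begin{equation}
A_{S0}=A_{S-1,0}=B_0,\qquad A_{S+1,0}=\eta_1^2B_0,\qquad\eta_1^2=S/(S+1).
\label{special}
\end{equation}

\begin{lemma}\label{arith}
If $a+b\le S$, the coefficients of $\alpha$ and of $\beta$ in $A_{ab}$ are both nonzero.
\end{lemma}

\begin{proof}
Multiply the expansions
\[
L_q^l(s)=\sum_m(-1)^m\binom{q+l}{q-m}\frac{s^m}{m!},\qquad
\frac{q!\,s^l}{(q+l)!}L_q^l(s)=\sum_m(-1)^m\binom qm\frac{s^{l+m}}{(l+m)!}.
\]
This shows that $|e_{ab}|^2$ is an integer combination of the densities $|e_{m0}|^2=s^me^{-s}/(\pi m!)$ with $m\le a+b$. So $Y_{ab}$ is an integer combination of the $Y_{S-j}$.

Let $y=y_1/y_2$ be $1/2$ or $2/5$, and consider the factors $1/(S-my)$ of $Y_{S-j}(y)$. If $y_2\nmid m$, the factor is $y_2/(y_2S-my_1)$, whose denominator is prime to $y_2$. If $y_2\mid m$, then $my$ is an integer in $[0,m]$, and the factor cancels against a factor of the numerator. Different $m$ use different factors. Hence $Y_{ab}(y)$ has a denominator prime to $y_2$, and $Y_{ab}(y)\ne y$.
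\end{proof}

The first exceptional rays are those on which $A_{ab}=0$ for some $a+b=S$. By Lemma~\ref{arith} they are finitely many, and none lies on a coordinate axis. Off these rays, for small $\eps$,
\begin{equation}
\ker\cL=\mathbb C\Phi,\qquad\Phi=(U,-\bar U).
\label{ker}
\end{equation}
Indeed, at $\eps=0$ the kernel is spanned by $(e_{ab},0)$ and $(0,\bar e_{ab})$ with $a+b=S$. The vectors with $b\ge1$ lie in the distinct sectors $\mp2b$, and their eigenvalues move to $\eps A_{ab}+O(\eps^2)$. In sector $0$, one eigenvalue stays at zero by gauge invariance, and the other moves to $2\eps B_0+O(\eps^2)$. In particular, $\cL\ge0$ in sector $0$ when $B_0>0$.

\subsection{The stability window}

\begin{lemma}\label{win}
In the window, $B_0>0$ and $T_j>B_j>0$ for $1\le j\le S$. Outside the closed window, provided $B_0\ne0$, some $j$ with $0\le j\le S$ has $T_j<|B_j|$. Moreover, $5/6<\sigma_S<\infty$ for $S\ge2$, and $\sigma_S\to5/6$.
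\end{lemma}

\begin{proof}
By Eq.~(\ref{special}), $T_0=B_0$ and $T_1-B_1=\frac12(1-\eta_1)^2B_0$. This settles $j=0,1$, and with it the cases $S=1$ and $B_0<0$.

Let $2\le j\le S$. Then $T_j-B_j=-\alpha c_j-\beta d_j$. Both products in Eq.~(\ref{Y}) are power series in $y$ with nonnegative coefficients, convergent on $[0,1]$, and $Y_{S-j}$ contains the factor $1/(S-y)$. So all derivatives of $Z_j$ are positive on $[0,1]$, and so are its divided differences $Z_j[\cdots]$. Also $Z_j(1)=1$, and $Z_j(0)\ge\sqrt{Y_{S+j}(0)Y_{S-j}(0)}=\eta_j$. Consequently,
\begin{align}
3c_j-2d_j&=1-6Z_j(\tfrac12)+5Z_j(\tfrac25)=\tfrac3{10}Z_j[\tfrac25,\tfrac12,1]>0,\label{dd2}\\
6c_j-5d_j&=1-\tfrac32\eta_j-12Z_j(\tfrac12)+\tfrac{25}2Z_j(\tfrac25)
=\tfrac3{10}Z_j[0,\tfrac25,\tfrac12,1]+\tfrac32\left(Z_j(0)-\eta_j\right)>0 .\label{dd3}
\end{align}
The affine function $c_j-\sigma d_j$ is thus positive at $\sigma=2/3$ and at $\sigma=5/6$. For $\sigma>2/3$ it changes sign only if $d_j>0$, at $\sigma=c_j/d_j>5/6$. This proves the claims about $T_j$ for $\alpha<0$, and the bound $\sigma_S>5/6$.

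Next, $d_S>0$ for all $S\ge2$. No factor in Eq.~(\ref{Y}) exceeds $1$. For $S\ge4$, the last two factors give $Y_{2S}(\frac25)\le0.52$ and $Y_0(\frac25)<0.23$, so $\frac52Z_S(\frac25)<1$. Direct evaluation gives $d_S>0.13$ for $S=2$ and $d_S>0.33$ for $S=3$. Hence $\sigma_S<\infty$. By Eq.~(\ref{dd2}) also $c_S>0$, so $T_S<B_S$ whenever $\alpha\ge0$.

Finally, expanding Eq.~(\ref{Y}) at fixed $j$ gives
\[
c_j=\frac{j^2(j^2-3)}{16S^2}+O(S^{-3}),\qquad d_j=\frac{3j^2(2j^2-7)}{80S^2}+O(S^{-3}).
\]
Thus $\limsup\sigma_S\le5(j^2-3)/(6j^2-21)$ for each $j\ge2$. Let $j\to\infty$.
\end{proof}

An eigenvector has positive or negative \emph{type} (Krein signature) according to the sign of $\langle W,JW\rangle$.

\begin{lemma}\label{spec}
In the window, for small $\eps$ and all $\tau>0$, the eigenvalues of Eq.~(\ref{planar}) are real and simple within each sector. They form branches $\nu_{ab}(\tau)$ of positive type, in sector $a-b-S$, and branches $-\nu_{ab}(\tau)$ of negative type, in the opposite sector. Uniformly in $a$, $b$ and $\tau$,
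\begin{equation}
\nu_{ab}(\tau)=a+b-S+\tau+O(\eps),\qquad d\nu_{ab}/d\tau\ge1 .
\label{nu}
\end{equation}
The same description holds at $\tau=0$, except that the branches $\pm\nu_{S0}$ merge at zero.
\end{lemma}

\begin{proof}
In each sector we find a real $\Omega$ with $\cL+\tau-\Omega J>0$.

For $|j|>S$, take $\Omega=S\operatorname{sgn}j$. Then $H-S-\Omega J\ge1$. For $1\le|j|\le S$, take $\Omega=j+\eps\Delta_j$. The operator $H-S-jJ$ vanishes on the pair and is at least $2$ on its complement. On the pair, the first-order part of $\cL-\Omega J$ has eigenvalues $\eps(T_j\pm B_j)>0$, by Lemma~\ref{win}. For $j=0$, take $\Omega=0$. Positivity fails only on $\Phi$, at $\tau=0$.

Every other eigenvector now satisfies $(\lambda-\Omega)\langle W,JW\rangle>0$. So $\lambda$ is real and semisimple, and its type is the sign of $\lambda-\Omega$.

The operator $J(\cL+\tau)$ differs by $O(\eps)$ in norm from the self-adjoint operator $J(H-S+\tau)$. Each isolated eigenvalue, and each pair, therefore keeps its multiplicity and the signature of $J$ on its spectral subspace, and moves by $O(\eps)$. A pair contains one eigenvalue of each type, on opposite sides of $\Omega$. For $j=0$ and $\tau=0$, the pair contains $0$ and is symmetric under $\lambda\to-\lambda$, so both of its members vanish. Lastly, differentiating Eq.~(\ref{planar}) gives $d\lambda/d\tau=\|W\|^2/\langle W,JW\rangle$.
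\end{proof}

We define $K$ as the set of $\kappa>0$ at which branches of opposite types cross:
\begin{equation}
\nu_{ab}(\kappa^2/2)+\nu_{a'b'}(\kappa^2/2)=0 .
\label{res}
\end{equation}
Write $n=a+b$ and $n'=a'+b'$. By Eq.~(\ref{nu}), each quadruple of indices gives at most one root, and
\begin{equation}
\kappa^2=2S-n-n'+O(\eps).
\label{kappa}
\end{equation}
Hence $n+n'\le2S$, and $K$ has at most $\binom{2S+4}{4}$ elements.

\subsection{Absence of resonances at zero wavenumber}

On the torus $\kappa=k/R$, so a crossing at $\kappa>0$ can be avoided by the choice of $R$. A crossing at $\kappa=0$ could not be avoided in this way, and must be excluded.

\begin{lemma}\label{nonres}
In the window, off finitely many rays and for small $\eps$, we have $\nu_{ab}(0)+\nu_{a'b'}(0)\ne0$ whenever $(a,b)$ and $(a',b')$ both differ from $(S,0)$. For $S=1$, no ray of the window is excluded.
\end{lemma}

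\begin{proof}
By Eq.~(\ref{nu}), only the finitely many cases with $n+n'=2S$ matter. The first-order coefficient of $\nu_{ab}(0)$ is $A_{ab}$ if $b\ge1$. For $(a,b)=(S+j,0)$ it is $\Delta_j+(T_j^2-B_j^2)^{1/2}$.

For $S=1$, the modes $(0,0)$, $(0,1)$, $(2,0)$, $(1,1)$, $(0,2)$ have coefficients $B_0/2$, $B_0$, $0$, $0$, $B_0/2$. All the relevant sums are positive.

For general $S$, if $b=b'=0$, the first-order sum is $2(T_j^2-B_j^2)^{1/2}>0$. So assume $b'\ge1$. There are four cases.

\emph{Case 1: $(a,b)=(S+j,0)$ with $|j|\ge2$.} By Eq.~(\ref{dd2}), $T_j\ne0$ on the ray $B_j=0$. Thus $T_j$ and $B_j$ are independent linear forms in $(\alpha,\beta)$, and $T_j^2-B_j^2$ is indefinite. It cannot coincide with $(\Delta_j+A_{a'b'})^2$. The first-order sum therefore vanishes on finitely many rays at most.

\emph{Case 2: $(a,b)=(S+1,0)$.} By Eq.~(\ref{special}), the first-order sum is $A_{a'b'}$. Since $n'=S-1$, this is a nonzero linear form, by Lemma~\ref{arith}.

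In the other two cases we show that the sum equals $\eps P_1+\eps^2P_2+o(\eps^2)$, with homogeneous polynomials $P_1,P_2$ in $(\alpha,\beta)$ which do not both vanish identically. It suffices to evaluate them at $(\alpha,\beta)=(1,0)$.

At that point, write $e_0=e_{S0}$, and let $G_E$ be the inverse of $H-E$, set to zero on its kernel. The first correction to $U$ is $-\eps G_S(\rho e_0)/I_1$. The second correction to $\mu$ is $-3\eps^2\langle\rho e_0,G_S\rho e_0\rangle/I_1^2$. The second-order diagonal coefficient of perturbation theory \cite{Kato} is therefore $D_{ab}$, where
\begin{equation}
\begin{split}
I_1^2D_{ab}={}&3\langle\rho e_0,G_S\,\rho e_0\rangle-4\langle|e_{ab}|^2e_0,G_S\,\rho e_0\rangle\\
&-4\langle\rho e_{ab},G_n\,\rho e_{ab}\rangle-\langle\bar e_0^{\,2}e_{ab},G_{2S-n}\,\bar e_0^{\,2}e_{ab}\rangle .
\end{split}
\label{second}
\end{equation}
Expand each term in the eigenfunctions with the appropriate angular momentum $\pm l$. The overlaps are rational combinations of derivatives, at $\zeta=2$, of
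\[
\int_0^\infty s^lL_q^l(s)e^{-\zeta s}ds=\frac{(q+l)!}{q!}\,\frac{(\zeta-1)^q}{\zeta^{q+l+1}},
\]
multiplied by normalization constants. These constants occur squared, and $\pi I_1$ is rational. So each scalar product in Eq.~(\ref{second}), divided by $I_1^2$, has the form
\begin{equation}
\sum_{q\ge0,\ q\ne q_0}\frac{V(q)\,4^{-q}}{2(q-q_0)}\ \in\ \tfrac12V(q_0)\,4^{-q_0}\ln\tfrac43+\mathbb Q .
\end{equation}
Here $q_0$ is an integer, and $V$ is a polynomial with rational coefficients, divisible by $(q+1)\cdots(q+l)$. (For the transverse ground state, the constant $\ln\frac43$ is familiar \cite{Muryshev}.)

If $q_0\ge0$, then $V(q_0)4^{-q_0}$ is the omitted product of overlaps. For the first three terms it equals $1$, $x$ and $x^2$, where $x=Y_{ab}(\frac12)$. In the last term $q_0=-b$ and $l=2S-a+b\ge b$, so $V(q_0)=0$ if $b\ge1$. For $(a,b)=(S\pm1,0)$, its omitted product is $\eta_1^2$. With $\Gamma(x)=\frac12(3-4x-4x^2)$, we obtain
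\begin{equation}
D_{ab}\in\Gamma(x)\ln\tfrac43+\mathbb Q\quad(b\ge1),\qquad
D_{S\pm1,0}\in\left[\Gamma(x)-\tfrac12\eta_1^2\right]\ln\tfrac43+\mathbb Q .
\end{equation}
Since $\ln\frac43$ is irrational, $P_2(1,0)\ne0$ as soon as its coefficient of $\ln\frac43$ is nonzero. Let $x'=Y_{a'b'}(\frac12)$.

\emph{Case 3: $b\ge1$.} Both eigenvalues are simple in their sectors at $\eps=0$, so they have expansions of the stated form, with $P_2(1,0)=D_{ab}+D_{a'b'}$. We may assume $n\le S$. If $P_1(1,0)=0$, then $x'=1-x$. The coefficient of the logarithm is then
\[
\Gamma(x)+\Gamma(1-x)=-(1-2x)^2,
\]
which is nonzero by Lemma~\ref{arith}.

\emph{Case 4: $(a,b)=(S-1,0)$.} The pair in sector $1$ consists of $\nu_{S+1,0}$ and $-\nu_{S-1,0}$. It contains the dipole mode \cite{Dobson}: substitution shows that $W=w\Phi-(\partial_\xi+i\partial_z)J\Phi$ satisfies $\cL W=JW$. By Eqs.~(\ref{pair}) and (\ref{special}), this identifies $\nu_{S+1,0}(0)=1$. Hence $\nu_{S-1,0}(0)$ is $1$ minus the sum of the two eigenvalues of the pair. That sum is a trace, and has a Taylor expansion in $(\eps\alpha,\eps\beta)$ \cite{Kato}. At $(1,0)$ this gives
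\[
\nu_{S-1,0}(0)=-1+2\delta\eps+(D_{S-1,0}-D_{S+1,0})\eps^2+o(\eps^2),\qquad\delta=1-Y_{S+1}(\tfrac12)=\frac1{2S+2}.
\]
If $P_1(1,0)=0$, then $x'=\frac12-\delta$. The coefficient of the logarithm is then
\[
\Gamma(1)-\Gamma(1-\delta)+\Gamma(\tfrac12-\delta)=-2\delta\ne0 .\qedhere
\]
\end{proof}

The exceptional set of the Theorem consists of these rays, the rays excluded in Eq.~(\ref{ker}), and the edges of the window.

\subsection{Hopfions with arbitrary $Q_H$}

From now on $\eps$ and $M$ are fixed, and $h=1/R\to0$. Let $\chi=\chi_0(h|w|)$ be a smooth cutoff, equal to $1$ for $|w|\le R/4$ and to $0$ for $|w|\ge R/2$. We use two standard estimates, valid when $\sup|\phi-U|\to0$, $k/R\to\kappa_*$ and $\lambda\to\lambda_*$.

\emph{Compactness.} Suppose that $W$ and $F=(\cL_k-\lambda J)W$ are bounded in norm. Pairing the equation with $W$ bounds $\|\nabla W\|+\|wW\|$. By Rellich's theorem, a subsequence converges in $L^2$ on bounded sets, with uniformly small tails. Its limit $W_*$ has the limiting norm, and $(\cL+\kappa_*^2/2-\lambda_*J)W_*$ is the weak limit of $F$.

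\emph{Decay.} If $F=0$, pair the equation with $e^{2\min(|w|,L)}W$ and let $L\to\infty$. The potential dominates all bounded terms outside a fixed disk, so
\begin{equation}
\|e^{|w|}W\|+\|e^{|w|}\nabla W\|\le\mathrm{const}\,\|W\| .
\label{decay}
\end{equation}

To prove (i), define $U_1$ by $\cL(U_1,\bar U_1)=\frac12\partial_\xi(U,\bar U)$. The right-hand side lies in the sectors $\pm1$, where the eigenvalues of $H-S$ are odd integers. Hence $U_1$ exists, and $U_1$ and $\nabla U_1$ are bounded and decay exponentially, uniformly in $\eps$. Since
\[
H_M=H-\frac{h}{2(1+h\xi)}\,\partial_\xi+\frac{M^2h^2}{2(1+h\xi)^2},
\]
the function $\phi_0=\chi(U+hU_1)$ solves Eq.~(\ref{stat}) up to $O(h^2)$ in $L^2\cap L^\infty$.

We work in the real subspace of $L^2\cap L^\infty$ defined by $\phi(r,-z)=\overline{\phi(r,z)}$. It contains $\phi_0$, and excludes the phase mode $iU$. On it, the linearization of Eq.~(\ref{stat}) at $\phi_0$ has a uniformly bounded inverse, for the following reasons. In $L^2$, the linearization is self-adjoint for the real scalar product. If it had no uniform lower bound, compactness would give a nonzero symmetric element of $\ker\cL$, contrary to Eq.~(\ref{ker}). For a solution $u$ with right-hand side $F$, local elliptic estimates then bound $|u|$ on any fixed disk. Outside a large disk, Kato's inequality in three dimensions gives $-\frac12\nabla^2|u|+|u|\le|F|$, and the maximum principle bounds $|u|$ there.

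The nonlinear remainder is quadratic in $L^2\cap L^\infty$. The contraction principle thus gives an exact solution in the domain of $H_M$,
\begin{equation}
\phi=\chi\,(U+hU_1)+O(h^2)\qquad\text{in }L^2\cap L^\infty .
\label{sol}
\end{equation}
In particular $\|\phi\|\to1$, which gives the atom number.

By elliptic regularity, $\phi\to U$ locally in $C^1$. Choose a circle $|w|=w_0$ on which the profile of $U$ has positive slope. The corresponding density isosurface of $\psi$ has a toroidal component close to $|w|=w_0$, and the phase on it is $C^1$-close to $M\theta+S\varphi$. The lines $\psi=\mathrm{const}$ on this torus are parallel torus links with winding numbers $S$ and $M$. Any two have linking number $MS$, up to the choice of orientation. For $S\ge2$, the core may consist of several nearby rings with total charge $S$. This proves (i).

\subsection{Stable hopfions}

Let $(\alpha,\beta)$ lie in the window. Consider any sequence $R\to\infty$ with solutions of Eq.~(\ref{BdG}) such that $\lambda\notin\mathbb R$ and $\|W\|=1$. By symmetry we may take $k\ge0$. We show that, along a subsequence and for some $\kappa_*\in K$,
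\begin{equation}
\limsup|k-\kappa_*R|\le C_1\eps,\qquad\limsup R\,|\operatorname{Im}\lambda|\le C_1\eps,
\label{goal}
\end{equation}
with $C_1$ independent of $\eps$ and $M$. Part (ii) then follows by contradiction, for any $C>C_1$.

\emph{The limiting mode.} Since $\lambda$ is not real,
\begin{equation}
\langle W,JW\rangle=\langle W,\cL_kW\rangle=0 .
\label{neutral}
\end{equation}
Hence $\|u\|^2=\frac12$, and $\|\nabla W\|$, $\|wW\|$ and $\|(M+k)u/r\|$ are bounded. It follows that $\kappa=k/R$ is bounded. Pairing the first BdG equation with $u$ bounds $\lambda$. Along a subsequence, $(\kappa,\lambda,W)$ converges to a solution $(\kappa_*,\lambda_*,W_*)$ of Eq.~(\ref{planar}), with $\|W_*\|=1$ and $\langle W_*,JW_*\rangle=0$.

By Lemma~\ref{spec}, $\lambda_*$ is real. If $\kappa_*>0$, its eigenspace must contain both types, so $\kappa_*\in K$. If $\kappa_*=0$, Lemma~\ref{nonres} forces $\lambda_*=0$, and $W_*$ is a multiple of $\Phi$ by Eq.~(\ref{ker}).

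\emph{Long sound waves.} We rule out the second alternative. The vector $\Phi_R=(\phi,-\bar\phi)$ satisfies $\cL_0\Phi_R=0$ exactly. By compactness and Eq.~(\ref{ker}), $\cL_0$ has a uniformly bounded inverse $\mathcal G$ on $\Phi_R^\perp$, which we extend by zero on $\Phi_R$. Compactness also gives
\[
\langle J\Phi_R,\mathcal GJ\Phi_R\rangle\to m_0=\langle J\Phi,\cL^{-1}J\Phi\rangle>0 .
\]
The sign holds because $J\Phi\perp\Phi$ lies in sector $0$, where $\cL\ge0$.

Put $W'=W$ if $k=0$, and $W'=\chi W$ otherwise. In the latter case $\kappa\ge h$, so the cutoff errors are $o(\kappa^2)$ by Eq.~(\ref{decay}). In both cases,
\[
F:=\cL_0W'=\lambda JW'-\frac{k^2/2+MkJ}{r^2}\,W'+o(\kappa^2),
\]
with no error term when $k=0$. Using Eq.~(\ref{neutral}) and $k\le k^2$, we find
\[
\langle W',\cL_0W'\rangle=-\tfrac12\kappa^2[1+o(1)] .
\]
On the other hand, $F=\lambda JW'+O(\kappa^2)$, where $\lambda\to0$ and $W'$ approaches $\Phi_R/\sqrt2$ up to a phase. Therefore
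\[
\langle W',\cL_0W'\rangle=\langle F,\mathcal GF\rangle=\tfrac12|\lambda|^2[m_0+o(1)]+o(\kappa^2).
\]
Together these give $|\lambda|^2[m_0+o(1)]+\kappa^2[1+o(1)]=0$, which is impossible for $\lambda\ne0$.

\emph{Width of the resonances.} It remains to treat $\kappa_*\in K$. Put $\widetilde W=\chi\sqrt{1+h\xi}\,W$, a function on the whole plane. This substitution replaces $H_m$ by $H+(m^2-\frac14)h^2/[2(1+h\xi)^2]$. By Eqs.~(\ref{decay}) and (\ref{sol}),
\begin{equation}
\left(\cL+\tfrac12\kappa^2+h\cP\right)\widetilde W=(\lambda-M\kappa h)J\widetilde W+o(h),\qquad
\cP=-\kappa_*^2\,\xi+\eps\,\cN'(U)[U_1],
\label{expand}
\end{equation}
in $L^2(\mathbb R^2)$. Here $\cN'(U)[U_1]$ is the derivative of $\cN$ in the direction $U_1$. The vorticity $M$ enters at this order only through a real frequency shift.

Let $E$ be the eigenspace of Eq.~(\ref{planar}) at $(\kappa_*,\lambda_*)$. Set $\delta\tau=(\kappa^2-\kappa_*^2)/2$ and $\delta\lambda=\lambda-M\kappa h-\lambda_*$. Pairing Eq.~(\ref{expand}) with $X\in E$ gives
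\begin{equation}
\delta\tau\,\langle X,\widetilde W\rangle+h\langle X,\cP W_*\rangle=\delta\lambda\,\langle X,J\widetilde W\rangle+o(h).
\label{solv}
\end{equation}
By Lemma~\ref{spec}, the form $\langle\cdot,J\cdot\rangle$ is nondegenerate on $E$. Choosing $X$ with $\langle X,JW_*\rangle\ne0$ shows that $\delta\lambda=O(|\delta\tau|+h)$. For $X=W_*$, the right-hand side is then $o(|\delta\tau|+h)$. Hence
\begin{equation}
\lim\kappa_*(k-\kappa_*R)=\lim\delta\tau/h=-\langle W_*,\cP W_*\rangle .
\label{detune}
\end{equation}

By Eq.~(\ref{nu}), the modes of positive type in $E$ share one value of $n$, and those of negative type share one value of $n'$. Their parities under $w\to-w$ are $(-1)^n$ and $(-1)^{n'}$. The matrix $\cP$ is odd under this map, because $U$ and $U_1$ have opposite parities and $\cN(-\phi)=\cN(\phi)$.

If $n+n'$ is even, all matrix elements of $\cP$ on $E$ vanish. Equations (\ref{detune}) and (\ref{solv}) give $\delta\tau=o(h)$ and $\delta\lambda=o(h)$, so both limits in Eq.~(\ref{goal}) are zero.

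If $n+n'$ is odd, then $\kappa_*^2\ge\frac12$ by Eq.~(\ref{kappa}). Differentiating the equation for $W_*$ in $\xi$, and pairing with $X\in E$, gives
\[
\langle X,\xi W_*\rangle=-\eps\langle X,[\partial_\xi\cN(U)]W_*\rangle .
\]
So $|\langle X,\cP W_*\rangle|\le C_2\eps\|X\|$, with $C_2$ independent of $\eps$ and $M$. Equation (\ref{detune}) now gives the first bound in Eq.~(\ref{goal}). At such $\kappa_*$ the unperturbed eigenvalues in each sector are well separated, so each normalized mode in $E$ has $\langle X,JX\rangle=\pm1+O(\eps)$. These modes lie in different sectors. Reversing the sign of the components of negative type in $W_*$ gives a unit vector $X\in E$ with $\langle X,JW_*\rangle\ge\frac12$. Equation (\ref{solv}) then gives $\limsup|\delta\lambda|/h\le4C_2\eps$. This proves Eq.~(\ref{goal}), and hence (ii).

The resonances with odd $n+n'$ are analogous to those behind the curvature instability of classical vortex rings \cite{FH}.

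\subsection{Unstable hopfions}

Outside the window, Lemma~\ref{win} provides $j$ and $\tau'>0$ with $|T_j+\tau'|<|B_j|$. By Eq.~(\ref{pair}), the straight vortex has an eigenvalue $\lambda_*$ with $\operatorname{Im}\lambda_*\ge2\eps/C$ at $\kappa_*=\sqrt{2\eps\tau'}$, for a suitable $C$. Take $k=\lfloor\kappa_*R\rfloor$. Surround $\lambda_*$ by a circle of radius less than $\eps/C$ which meets no eigenvalue of Eq.~(\ref{planar}).

By compactness, $(\cL_k-\lambda J)^{-1}$ is uniformly bounded on this circle for large $R$. If the circle enclosed no eigenvalue of Eq.~(\ref{BdG}), the maximum modulus principle would give the same bound at $\lambda_*$. But the planar eigenvector $W_*$ satisfies $(\cL_k-\lambda_*J)\chi W_*\to0$, a contradiction. This proves (iii). The statements about $\sigma_S$ are in Lemma~\ref{win}, so the proof of the Theorem is complete.

The coordinate half-axes are not exceptional, so the Theorem covers each nonlinearity taken alone. With mean-field attraction only, all these hopfions are unstable, in line with the simulations for $S=M=1$ in Ref.~\cite{Zhao}. In the LHY superfluid, or with mean-field repulsion only, they are stable under condition (\ref{good}) if $S=1$, and unstable if $S\ge2$.

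\section{Conclusion}

A quantum droplet in a toroidal harmonic trap can carry a stable hopfion with any twist $S\geq1$ and any vorticity $M$. For weak nonlinearity and a thin torus, stability is governed by the window (\ref{window}), which does not depend on $M$. The windows of all twists share the interval $2/3<\sigma\le5/6$, whose ends have a simple meaning. To leading order, $\sigma=2/3$ is where $d\mu/d\Lambda$ turns positive, and $\sigma=5/6$ is where the interaction energy per atom, $\eps(-\frac12+\frac25\sigma)$, is minimal as a function of $\Lambda$.

The stability proved here is spectral. It concerns perturbations within the single-field equation (\ref{GPE}), as do the simulations of Ref.~\cite{Zhao}. The thresholds $\eps_0$ and $R_*$ are not explicit, so the Theorem does not decide the stability of the particular states computed there. Nonlinear stability remains open, as does the question of which resonant intervals of radii contain an actual instability.

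\end{document}
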